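# Polynomial-time computation of transient probabilities of quasi-birth-death processes, to within relative error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-birth-death processes (QBDs), or equivalently probabilistic one-counter automata, are infinite Markov chains used in queueing theory and in verification. Their termination probabilities can be approximated in polynomial time. For their *transient* probabilities, the algorithms known to us that come with an error guarantee need time exponential in the bit length of the time horizon. These probabilities can also be doubly exponentially small in the size of the input, in which case an absolute error bound says nothing about them.

We give a deterministic algorithm that computes the transient probabilities of an irreducible QBD with irreducible, aperiodic level-independent part, to within *relative* error $\epsilon$. Time may be discrete or continuous. The number of phases is part of the input, and the transition probabilities, the horizon, and the initial and final levels are written in binary. The running time is polynomial in the input size and $\log(1/\epsilon)$ in the Turing model. No stability, reversibility or spectral gap assumption is made.

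The main step shows that two Chernoff bounds, one for direct trajectories and one for trajectories through the boundary, exceed the true probability by a factor of only polynomial bit length. This holds uniformly over all inputs.

## 1 Introduction

A quasi-birth-death process is a Markov chain whose state consists of a *phase* from a finite set and a nonnegative integer *level*. The level changes by at most one per step, and the transition probabilities depend on it only through a test for zero. QBDs describe queues with phase-type arrivals and services [LR99], and probabilistic programs with one counter [BKK11, EWY10].

The basic time-dependent quantity is the probability that the process, started in a given state, has a given phase and a level in a given range at a given time. It measures the risk of a large backlog at a deadline, and the likelihood of a sampled trajectory is built from it. The horizon should be encoded in binary. In continuous time this is unavoidable, because the effective number of steps is the horizon multiplied by the largest rate.

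For a finite Markov chain, repeated squaring in floating-point arithmetic gives $N$-step probabilities with small relative error in time polynomial in $\log N$. A QBD can reach about $N$ levels in $N$ steps, so this method takes exponential time. We ask whether the finite-state bound nevertheless holds for QBDs. We do not know of a place where this question has been posed explicitly. It is the time-dependent counterpart of the question about termination probabilities raised in [EWY10].

**Previous Work.** Etessami, Wojtczak and Yannakakis [EWY10] approximated the termination probabilities of a QBD with polynomially many arithmetic operations. Brázdil, Kiefer and Kučera [BKK11] extended this to $\omega$-regular properties. Stewart, Etessami and Yannakakis [SEY13] obtained polynomial time in the Turing model. These results concern an unbounded horizon.

Transient probabilities are usually computed by uniformization [RHC07], by transform inversion [AW92], or by structured matrix exponentials [BM19]. The guaranteed running times are polynomial in the horizon itself, and the error bounds are absolute. Rescaling a transform before inverting it is a known way to improve relative accuracy [CW97], but we know of no worst-case guarantee for QBDs.

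For a *fixed* model, large deviations theory gives the exponential order of the probabilities [NN87], including the competition between direct trajectories and those that use the boundary [IMS94]. Singularity analysis gives finer asymptotics [BF02]. The constants in these results depend on the model, and the asymptotic regime may start only after exponentially many steps. They therefore do not give an algorithm when the model is part of the input.

**Our Results.** We prove that transient probabilities can be computed to relative error $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$ (Theorem 10). The output is a floating-point number with a binary exponent. The proof has three parts.

1. We write the probability as a sum of two contour integrals. Each can be computed to exponentially small error *relative to an associated Chernoff bound*, even though its integrand may oscillate exponentially often (Theorem 4).
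2. We show that each optimized Chernoff bound is at most $2^{\mathrm{poly}}$ times the probability (Theorem 8). The time spent near the boundary is controlled by an approximate *sub*multiplicativity of return probabilities, which avoids any case distinction between recurrence types.
3. In discrete time, our proof of the second part does not apply when the horizon is barely long enough to reach the target. We compute these cases by powering a finite matrix.

The relative error bound requires the irreducibility hypothesis of Section 2, and we leave open whether it can be removed. For arbitrary QBDs we obtain absolute error $\epsilon$ in polynomial time (Corollary 5). We do not try to optimize the degrees of the polynomials.

Section 2 contains definitions and background. Section 3 treats arbitrary QBDs, and Section 4 proves the lower bounds. Section 5 gives the algorithm and some applications. The proofs of the background lemmas and of Theorem 4 are in the appendix.

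## 2 Definitions and Background

A **QBD** with $r$ phases is given by nonnegative rational $r\times r$ matrices $A_{-1},A_0,A_1,B_0,B_1$, where $A_{-1}+A_0+A_1$ and $B_0+B_1$ are substochastic. Put $B_{-1}=0$. The transition matrix $P$ moves from configuration $(u,k)$ to $(v,k+j)$ with probability $A_j(u,v)$ if $k\ge1$, and with probability $B_j(u,v)$ if $k=0$. Let $\alpha$ be the least positive entry of these matrices.

The **free walk** $P_0$ uses the matrices $A_j$ at every level in $\mathbb Z$. Its **phase graph** has an edge $(u,j,v)$, of *displacement* $j$, for each positive entry $A_j(u,v)$. The *weight* of a path is the product of its transition probabilities. We call the QBD **primitive** if $P$ is irreducible and $P_0$ is irreducible and aperiodic.

**The problem.** We are given a QBD, a configuration $(u,k)$, a phase $v$, a finite interval $J$ of nonnegative integers, and a horizon. All numbers are in binary. We want
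$$p=\sum_{l\in J}p(l),\qquad p(l)=\sum_{n\ge0}w_n\,P^n\big((u,k),(v,l)\big).$$
In *discrete time* the horizon is an integer $N$, with $w_N=1$ and all other $w_n$ zero. In *continuous time* it is a rational $T>0$, and $w_n=e^{-T}T^n/n!$. This covers a generator $q(P-I)$ at time $T/q$. In the two cases,
$$W(s):=\sum_n w_ns^n=s^N\qquad\text{or}\qquad W(s)=e^{T(s-1)}.$$
Aperiodicity is no restriction in continuous time, since $(P,T)$ can be replaced by $((P+I)/2,\,2T)$.

**Conventions.** Let $L$ be the input length plus $\lceil\log(1/\epsilon)\rceil$. We write $f\preceq g$ for $f\le 2^{\mathrm{poly}(L)}g$. For matrices this refers to the absolute values of the entries. A positive number is **moderate** if both it and its reciprocal are $\preceq1$. All implicit polynomials are independent of the input. The letters $c_0,\dots,c_4$ denote integers given by fixed polynomials in $r$.

We use the standard facts that determinants and resultants of polynomials in a fixed number of variables are computable in polynomial time, as are $m$-bit approximations to roots of univariate polynomials [Pan02] and to exponentials and logarithms [BZ10].

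**Tilting.** Put $A(t)=t^{-1}A_{-1}+A_0+tA_1$. For a primitive QBD and $\theta>0$, let $\lambda(\theta)$ be the Perron root of $A(\theta)$. Then $\log\lambda$ is an analytic convex function of $\log\theta$ [Kin61]. Its derivative with respect to $\log\theta$ is the **drift** $d(\theta)$.

Let $\gamma_+$ and $-\gamma_-$ be the largest and smallest mean displacement of a cycle in the phase graph. Write $\gamma_+=a/b$ with $1\le b\le r$. The edge costs $a-bj$ admit no negative cycle. Shortest distances therefore give integers $\phi(u)$, of absolute value at most $2r^2$, such that every edge $e=(u,j,v)$ has nonnegative **slack**
$$\sigma_e=a-bj+\phi(u)-\phi(v).\tag{1}$$

**Lemma 1.** *For a primitive QBD:*

1. *$1/r\le\gamma_\pm\le1$, and $\alpha\max(\theta,1/\theta)^{1/r}\le\lambda(\theta)\le\max(\theta,1/\theta)$.*
2. *For moderate $\theta$, the ratios of the entries of a Perron vector of $A(\theta)$ are moderate, and $A(\theta)^n\preceq\lambda(\theta)^n$ uniformly in $n$. Hence the free paths of length $n$ and displacement $j$ from a given configuration have total weight $\preceq\lambda(\theta)^n\theta^{-j}$.*
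3. *A free path of length $n$ has displacement between $-\gamma_-n-\mathrm{poly}(r)$ and $\gamma_+n+\mathrm{poly}(r)$.*
4. *The drift is strictly increasing. It is within $2^{-m}$ of $\gamma_+$ once $\log\theta\ge\mathrm{poly}(L+m)$, and within $2^{-m}$ of $-\gamma_-$ once $-\log\theta\ge\mathrm{poly}(L+m)$.*

Thus $\lambda$ attains its minimum $\lambda_0$ at a unique moderate $\theta_0$, where the drift is zero. For $s\ge\lambda_0$, let $\theta_-(s)\le\theta_0\le\theta_+(s)$ be the solutions of $\lambda(\theta)=s$. They are moderate when $s$ is.

**Lemma 2.** *In a primitive QBD, any two configurations whose levels differ by at most $D$ are joined by a path of each length $n\ge c_0(D+1)$.*

**Proposition 3** ([SEY13]). *For any QBD, let $G(u,v)$ be the probability that, from $(u,1)$, level $0$ is first reached in phase $v$. Then $G$ can be computed to absolute error $2^{-m}$ in time polynomial in the size of the QBD and $m$.*

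**Separating the boundary.** The following is the compensation method of Keilson [Kei65]. Extend $P$ to negative levels by using the matrices $A_j$ there. These levels cannot be reached from nonnegative ones. Then $D=P-P_0$ is supported on the rows of level $0$, where its blocks are $D_j=B_j-A_j$.

Let $\Gamma=(I-zP)^{-1}$ and $K=(I-zP_0)^{-1}$, as power series in $z$ with $r\times r$ blocks indexed by levels. The block $K(k,l)$ depends only on $k-l$, and we call it $K_{k-l}$. Put $K_{j-J}=\sum_{l\in J}K_{j-l}$ and
$$Z=I-z\sum_{j=-1}^1D_jK_j .$$
The identity $\Gamma=K+zKD\Gamma$ gives $(I-zDK)(I+zD\Gamma)=I$. Restricting to level $0$, we get
$$Z^{-1}=I+z\sum_{j=-1}^1D_j\Gamma(j,0).\tag{2}$$
The identity $\Gamma=K+z\Gamma DK$ gives $\Gamma(k,0)Z=K_k$, and then $\sum_{l\in J}\Gamma(k,l)=H_1+H_2$, where
$$H_1=K_{k-J},\qquad H_2=zK_kZ^{-1}\sum_{j=-1}^1D_jK_{j-J}.\tag{3}$$
Consequently $p=p_1+p_2$, where
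$$p_i=\sum_n w_n[z^n]H_i(u,v)=\frac1{2\pi \mathrm i}\oint H_i(z)(u,v)\,W(1/z)\,\frac{dz}z .\tag{4}$$
Each integral may be taken over any circle about $0$ on which its own series converges absolutely. We will use different circles for the two terms.

The term $p_1$ is the answer for the free walk. The term $p_2$ is the contribution of the paths of $P$ that visit level $0$, minus that of the free paths that do so. It can be negative.

## 3 Arbitrary QBDs

**Theorem 4.** *Suppose we are also given positive rationals $\rho$ and $\vartheta_-\le\vartheta_+$, and an integer $m$. Assume that the entries of $\sum_n\rho^nA(\vartheta)^n$ are at most $2^m$ for $\vartheta=\vartheta_-$ and for $\vartheta=\vartheta_+$.*

1. *If $\vartheta_-=\vartheta_+=\vartheta$, then $p_1$ can be computed to within*
$$2^{-m}\,W(1/\rho)\max_{l\in J}\vartheta^{k-l}.$$
2. *If the entries of $\Gamma(0,0)$ at $z=\rho$ are at most $2^m$, then $p_2$ can be computed to within*
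$$2^{-m}\,W(1/\rho)\,\vartheta_-^k\max_{l\in J}\vartheta_+^{-l}.$$

*The results are floating-point numbers. The running time is polynomial in $L$, $m$, and the bit lengths of $\rho$ and $\vartheta_\pm$.*

The proof is in Appendix A.3.

**Corollary 5.** *For every QBD, $p$ can be computed to absolute error $\epsilon$ in time polynomial in $L$.*

*Proof.* Let $S=\max(1,N)$ or $S=\lceil T\rceil$. Take $\vartheta_\pm=1$ and $\rho=S/(S+1)$. The series in Theorem 4 have entries at most $S+1$, and $W(1/\rho)\le e$. ∎

## 4 Lower Bounds for Primitive QBDs

In this section the QBD is primitive. In Lemmas 6 and 7 the number $n$ is unrestricted, and $\preceq$ allows a factor $2^{\mathrm{poly}(L+\log(n+2))}$.

The first lemma is a finite form of the method of types for Markov chains, combined with the usual cyclic shift argument for staying above a barrier.

**Lemma 6.** *Let $\theta$ be moderate and let $n\ge0$ be real. Let $X,Y$ be configurations at levels $i,j\ge0$ with $|j-i-n\,d(\theta)|\le1$. Then for every integer $n'\ge n+c_1$,*
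$$P^{n'}(X,Y)\succeq\alpha^{n'-n}\,\lambda(\theta)^n\,\theta^{i-j}.$$

*Proof.* Let $\lambda=\lambda(\theta)$, and let $\xi$ be a right Perron vector of $A(\theta)$. Give the edge $e=(u,\delta,v)$ the probability
$$\pi_e=\frac{A_\delta(u,v)\,\theta^\delta\,\xi_v}{\lambda\,\xi_u}.$$
These numbers are moderate and define an irreducible Markov chain on the phase graph. Its stationary edge frequencies $f_e>0$ form a circulation. By the formula for the derivative of a simple eigenvalue, their mean displacement is $d(\theta)$.

*Rounding.* Write $f$ as a positive combination of at most $3r^2$ simple cycles. Replace each coefficient $x$ by $\lfloor nx\rfloor+1$. This gives an integer circulation $(m_e)$ with $m_e\ge1$ and $0\le m_e-nf_e\le3r^2$. Its total length $n_1$ and total displacement $j_1$ satisfy
$$0\le n_1-n\le\mathrm{poly}(r),\qquad |j_1-(j-i)|\le\mathrm{poly}(r).$$
Let $m_u$ be the sum of $m_e$ over the edges leaving $u$. For such an edge, $|m_e-m_u\pi_e|\le E$, where $E=\mathrm{poly}(r)$.

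*Counting.* By the BEST theorem [Sta99, §5.6], a connected balanced multigraph with out-degrees $m_u$ has at least $\prod_u(m_u-1)!$ Eulerian circuits. So at least $\prod_u(m_u-1)!/\prod_em_e!$ closed walks in the phase graph use each edge $e$ exactly $m_e$ times. Their total weight is at least
$$\lambda^{n_1}\theta^{-j_1}\prod_u\frac1{m_u}\Big(m_u!\prod_{e\text{ leaving }u}\frac{\pi_e^{m_e}}{m_e!}\Big).$$
By the standard bound for a type class [CT06, Theorem 11.1.4], the multinomial probability in brackets is at least
$$(m_u+1)^{-3r}\exp\Big(-\sum_{e\text{ leaving }u}m_e\log\frac{m_e}{m_u\pi_e}\Big).$$
Put $y=m_u\pi_e\ge\pi_e$. The corresponding summand is at most
$$(y+E)\log(1+E/y)\le E+E\log(1+E/\pi_e)\le\mathrm{poly}(L).$$
The closed walks therefore have total weight $\succeq\lambda^n\theta^{i-j}$.

*Avoiding the boundary.* Cut each closed walk at a time when its partial displacement is least, and exchange the two pieces. If $j_1\ge0$, the new walk never goes below its initial level. If $j_1<0$, it never goes below its final level. This map preserves weight and is at most $n_1$-to-one. Losing a further factor $r$, we may assume that all the new walks start and end in the same phase.

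Start these walks at a fixed level $i+\mathrm{poly}(r)$, chosen so that both endpoints have positive level. They are then paths of $P$. For a large enough $c_1$, Lemma 2 gives a path from $X$ to their common start and a path from their common end to $Y$, of total length exactly $n'-n_1$. The product of the weights of these two paths is at least $\alpha^{n'-n}$. ∎

Fix a configuration $o$ at level $0$, and put $f_n=P^n(o,o)$. This sequence is supermultiplicative, and it is positive for $n\ge c_0$. So $s_*=\lim f_n^{1/n}$ exists and $f_n\le s_*^n$. Lemma 6 at $\theta_0$ gives
$$f_{n+c_1}\succeq\lambda_0^n,\tag{5}$$
and hence $\lambda_0\le s_*\le1$.

**Lemma 7.** *For all integers $n\ge0$, we have $f_{n+c_2}\succeq s_*^n$.*

*Proof.* Consider a path of length $2n$ from $o$ to $o$. Let $n-a$ be its last time at level $0$ that is at most $n$. Let $n+b$ be its first time at level $0$ that is at least $n$. Between these times the path is either empty or consists of one step followed by a free path of displacement $-1$. By Lemma 1(2) at $\theta_0$, these middle parts have total weight $\preceq\lambda_0^{a+b}$.

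By Lemma 2, each of the two outer parts can be completed to a loop at $o$ with $c_0$ further steps. Using (5) and then supermultiplicativity,
$$
\begin{aligned}
f_{2n}&\preceq\sum_{a,b\le n}f_{n-a+c_0}\,\lambda_0^{a+b}\,f_{n-b+c_0}\\
&\preceq\sum_{a,b\le n}f_{n-a+c_0}f_{a+c_1}\,f_{b+c_1}f_{n-b+c_0}
\;\le\;(n+1)^2f_{n+c_0+c_1}^2 .
\end{aligned}
$$
Put $c_2=2(c_0+c_1)$ and $g_n=f_{n+c_2}$. Applying the inequality at $n+c_0+c_1$ gives $g_{2n}\le C_ng_n^2$, where $\log C_n\le\mathrm{poly}(L+\log(n+2))$. For $n\ge1$, iteration yields
$$\log g_n\ge2^{-j}\log g_{2^jn}-\sum_{i<j}2^{-i-1}\log C_{2^in}.$$
As $j\to\infty$, the first term tends to $n\log s_*$, while the sum stays below $\mathrm{poly}(L+\log(n+2))$. The case $n=0$ follows from Lemma 2. ∎

Define the two **Chernoff bounds**
$$\beta_1(\theta,l)=W(\lambda(\theta))\,\theta^{k-l},\qquad \beta_2(s,l)=W(s)\,\theta_-(s)^k\,\theta_+(s)^{-l}\quad(s\ge s_*).$$
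Let $\tau(i,j)$ be $(j-i)/\gamma_+$ if $j\ge i$, and $(i-j)/\gamma_-$ otherwise. The travel times at full speed, directly and via the boundary, are
$$\tau_1(l)=\tau(k,l)\ \le\ \tau_2(l)=\tau(k,0)+\tau(0,l).$$

Put $c_3=2c_1+c_2+2$. Choose $c_4\ge c_3+r$ so large that, in discrete time, level $l$ contributes nothing to $p_i$ when $N\le\tau_i(l)-c_4$. This is possible by Lemma 1(3) and the path descriptions of $p_1$ and $p_2$. Call $l$ **$i$-regular** if time is continuous, or if $N\ge\tau_i(l)+c_4$.

**Theorem 8.** *There is $\Theta=2^{\mathrm{poly}(L)}$ with the following properties.*

1. *If every $l\in J$ is $1$-regular, then $\displaystyle\min_{1/\Theta\le\theta\le\Theta}\ \max_{l\in J}\beta_1(\theta,l)\preceq p$.*
2. *If every $l\in J$ is $2$-regular, then $\displaystyle\min_{s_*\le s\le\Theta}\ \max_{l\in J}\beta_2(s,l)\preceq p$.*

*Proof.* First let $J=\{l\}$, and put $X=(u,k)$ and $Y=(v,l)$. Let $\nu(s)=Ts$ in continuous time and $\nu(s)=N-c_3$ in discrete time. Put $n(s)=\lceil\nu(s)\rceil+c_3$. For moderate $s$,
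$$w_{n(s)}\,s^{n(s)}\succeq W(s).\tag{6}$$
In discrete time the two sides are equal. In continuous time their ratio is the probability that a Poisson variable of moderate mean $Ts$ takes the value $\lceil Ts\rceil+c_3$. This is $\succeq1$ by Stirling's formula.

*Part 1.* The equation
$$\nu(\lambda(\theta))\,d(\theta)=l-k$$
has a solution in $[1/\Theta,\Theta]$. In continuous time, parts 1 and 4 of Lemma 1 show that the left side is below $-|l-k|$ at one end of this interval and above $|l-k|$ at the other. In discrete time, Lemma 1(4) shows that the left side takes every value between $-(N-c_3)\gamma_-+1$ and $(N-c_3)\gamma_+-1$. This range contains $l-k$, because $N-c_3\ge\tau_1(l)+r$.

Put $s=\lambda(\theta)$ for such a solution. Lemma 6, with $n=\nu(s)$ and $n'=n(s)$, gives $P^{n(s)}(X,Y)\succeq s^{n(s)}\theta^{k-l}$. By (6), $p(l)\succeq\beta_1(\theta,l)$.

*Part 2.* Define
$$a(s)=\frac{k}{|d(\theta_-(s))|},\qquad b(s)=\frac{l}{d(\theta_+(s))},$$
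with $0/0=0$ and $x/0=\infty$ for $x>0$. These are continuous functions from $[\lambda_0,\infty)$ to $[0,\infty]$. By Lemma 1, for large enough $\Theta$ we have
$$a(\Theta)+b(\Theta)\le\tau_2(l)+1\le\nu(\Theta).$$
Let $s\ge s_*$ be least with $a(s)+b(s)\le\nu(s)$. Write $a,b,\nu$ for the values at this $s$. Then either $s=s_*$ or $a+b=\nu$.

We concatenate three families of paths.

- Paths from $X$ to $o$ of length $\lceil a\rceil+c_1$. By Lemma 6 at $\theta_-(s)$, they have weight $\succeq s^a\theta_-(s)^k$.
- Loops at $o$ of length $\lceil\nu-a-b\rceil+c_2$. By Lemma 7, they have weight $\succeq s_*^{\nu-a-b}=s^{\nu-a-b}$.
- Paths from $o$ to $Y$ that bring the total length to $n(s)$. Their length lies between $b+c_1$ and $b+c_3+1$. By Lemma 6 at $\theta_+(s)$, they have weight $\succeq s^b\theta_+(s)^{-l}$.

Hence $P^{n(s)}(X,Y)\succeq s^{n(s)}\theta_-(s)^k\theta_+(s)^{-l}$. By (6), $p(l)\succeq\beta_2(s,l)$.

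*Intervals.* The function $\log\beta_1$ is convex in $\log\theta$. The function $\log\beta_2$ is convex in $\log s$, since convexity of $\log\lambda$ makes $\log\theta_-$ convex and $\log\theta_+$ concave in $\log s$. Both functions are affine in $l$.

By the minimax theorem, we may exchange the minimum over the tilt with the maximum over real $l$ in the convex hull of $J$. Rounding $l$ to an integer changes $\beta_i$ by a moderate factor. So the quantities in the statement are $\preceq\max_{l\in J}p(l)\le p$. ∎

## 5 Transient Probabilities with Relative Error

We first deal with paths that must travel at almost full speed.

**Lemma 9.** *In a primitive QBD, let $X,Y$ be configurations at levels $i,j\ge0$ of bit length $\mathrm{poly}(L)$, and let $n\le\tau(i,j)+D$. Consider the free paths of length $n$ from $X$ to $Y$ with no intermediate visit to level $0$. Their total weight can be computed to relative error $2^{-m}$ in time $\mathrm{poly}(L+D+m)$.*

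*Proof.* By reversing paths, we may assume $j\ge i$. Summing (1) along a path shows that all the paths have the same total slack $\sigma\le\mathrm{poly}(r+D)$. Conversely, the length, final phase and total slack of a path from $X$ determine its final level.

Every prefix has slack at most $\sigma$, so a prefix of length $n_1$ has displacement at least $\gamma_+n_1-\mathrm{poly}(r+D)$. After $\mathrm{poly}(r+D)$ steps, the level therefore stays positive automatically.

Sum over these initial steps by dynamic programming. The remaining steps are described by a power of a nonnegative matrix indexed by pairs consisting of a phase and an accumulated slack at most $\sigma$. Compute this power by repeated squaring in floating-point arithmetic. There are no subtractions, so mantissas of length $\mathrm{poly}(L+D+m)$ suffice, and zeros are preserved exactly. ∎

**Theorem 10.** *Given a primitive QBD, in discrete or continuous time, and $0<\epsilon<1$, one can compute a floating-point number $\tilde p$ with*
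$$|\tilde p-p|\le\epsilon\,p$$
*deterministically, in time polynomial in the input length and $\log(1/\epsilon)$. The same holds when $J$ is an unbounded interval.*

*Proof.* **Step 1: unbounded intervals.** In discrete time, truncate $J$ at $k+N$. In continuous time, Lemma 2 gives a single path showing that $\log(1/p)\preceq1$. The probability of $n$ or more jumps is at most $(eT/n)^n$. So truncating $J$ at $k+2^{\mathrm{poly}(L)}$ changes $p$ by a negligible relative amount.

**Step 2: computing $s_*$.** We find $s_*$ to relative error $O(\eta)$, for any prescribed $\eta=2^{-\mathrm{poly}(L)}$. By convex search, find a moderate rational $\theta$ with $\lambda(\theta)\le(1+\eta)\lambda_0$. For rational $s\ge(1+\eta)\lambda(\theta)$, put $z=1/s$ and $\xi=(I-zA(\theta))^{-1}\mathbf 1$. The rational matrices
$$\tilde A_j(u,v)=zA_j(u,v)\,\theta^j\,\xi_v/\xi_u$$
have a substochastic sum. Let $G(z)$ be the generating matrix of first passages from level $1$ to level $0$ in the original QBD. The termination probabilities for the matrices $\tilde A_j$ are $G(z)(u,v)\,\xi_v/(\theta\xi_u)$. So Proposition 3 computes $G(z)$ to any polynomial number of bits.

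Let $\kappa(z)$ be the spectral radius of $zB_0+zB_1G(z)$. By the eigenvalue perturbation bound (7) in the appendix, we can approximate it to any polynomial number of bits as well. Since
$$\Gamma(0,0)=\sum_n\big(zB_0+zB_1G(z)\big)^n,$$
we have $\kappa(1/s)<1$ for $s>s_*$, and $\kappa(1/s)\ge1$ for $s<s_*$. Also $\kappa(xz)\ge x\kappa(z)$ for $x\ge1$. Thus an approximation of $\kappa(1/s)$ to within $\eta/3$ compares $s$ with $s_*$ correctly, unless they agree to within a factor $1+\eta$. Bisection now locates $s_*$. If it ends at the lower end of the permitted range, we use $s_*\ge\lambda_0$.

**Step 3: regular intervals.** Suppose that every $l\in J$ is $i$-regular. We compute $p_i$ to within $\epsilon p/4$.

The function $\log\max_{l\in J}\beta_i(\cdot,l)$ is convex in the logarithm of its argument. Its absolute value is $\preceq1$ on the range in Theorem 8. It can be evaluated at rational points to any precision, because the maximum is attained at an endpoint of $J$, and $\lambda(\theta)$ and $\theta_\pm(s)$ are roots of explicit polynomials. Ternary search therefore minimizes it to within an additive constant in polynomial time.

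Choose $\eta=2^{-\mathrm{poly}(L)}$ so small that multiplying the argument of $W$ by $1+O(\eta)$ changes $W$ by at most a factor $2$ throughout the relevant range. For $i=2$, we search only above a rational upper approximation of $s_*$ from Step 2. This loses at most a factor $2$, since $\theta_-(s)^k\theta_+(s)^{-l}$ is nonincreasing in $s$.

For $i=1$, let $\vartheta_\pm$ be the point $\theta$ found by the search, and put $s=\lambda(\theta)$. For $i=2$, let $s$ be the point found. Let $\vartheta_-\le\vartheta_+$ be rational approximations of $\theta_\pm(s)$, close enough that $\lambda(\vartheta_\pm)\le(1+\eta/2)s$ and that the powers in $\beta_2$ change by at most a factor $2$. Polynomially many bits suffice, since $|d|\le1$. In both cases choose a rational $\rho$ with
$$1-2\eta\le\rho s\le1-\eta.$$

By Lemma 1(2), $\sum_n\rho^nA(\vartheta_\pm)^n\preceq1$. For configurations $X,Y$ at level $0$, Lemma 2 gives
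$$P^n(X,Y)\le\alpha^{-2c_0}f_{n+2c_0}\le\alpha^{-2c_0}s_*^n .$$
So for $i=2$ we also have $\Gamma(0,0)\preceq1$ at $z=\rho$. Theorem 4 thus applies for every sufficiently large $m=\mathrm{poly}(L)$. By Theorem 8, its error is at most $2^{-m}2^{\mathrm{poly}(L)}p$, where the last polynomial does not depend on $m$. A suitable $m$ makes this at most $\epsilon p/4$.

In continuous time all levels are regular, and the proof is complete.

**Step 4: the remaining levels in discrete time.** Call $l$ *marginal* if $|N-\tau_i(l)|<c_4$ for some $i$. The function $\tau_1$ has two linear pieces and $\tau_2$ has one, all with slopes of absolute value at least $1$. So there are $\mathrm{poly}(r)$ marginal levels. The other levels of $J$ form a bounded number of intervals. On each of them, each $p_i$ either vanishes or is covered by Step 3. It remains to compute $p(l)$ for a marginal $l$.

Such a level satisfies $N<\tau_2(l)+c_4$. Let $q$ and $q_0$ be the total weights of the paths of length $N$ from $(u,k)$ to $(v,l)$ that visit level $0$, under $P$ and $P_0$ respectively. Cut such a path at its first visit to level $0$ and, if $l>0$, one step after its last visit.

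By Lemma 1(3), the outer pieces have lengths at least $\tau(k,0)-\mathrm{poly}(r)$ and $\tau(0,l)-\mathrm{poly}(r)$. So the middle piece has length $\mathrm{poly}(r)$, and there are $\mathrm{poly}(r)$ choices for the three lengths. Lemma 9 handles the outer pieces, and dynamic programming handles the middle one. This gives $q$ and $q_0$ to relative error $2^{-m}$.

There are now two cases.

- If $N<\tau_1(l)+c_4$, then Lemma 9 also gives the weight of the paths that avoid level $0$. Adding $q$ gives $p(l)$ without any subtraction.
- Otherwise $l$ is $1$-regular. Taking $J=\{l\}$, we have $p(l)=p_1-q_0+q$, and Step 3 computes $p_1$. By Lemma 1(2) and Theorem 8, $q_0\le p_1\preceq p(l)$. Also $q\le p(l)$. So a polynomial $m$ again suffices.

Finally, add the results for the pieces of $J$. Each is a relative approximation to a nonnegative number. ∎

### 5.1 Applications

**Corollary 11.** *The following can be computed to relative error $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$, with times, lengths and levels in binary.*

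1. *The likelihood that a primitive QBD, started in a given configuration, shows given levels at a given list of times, the phases being unobserved.*
2. *The probability that a QBD has not yet reached level $0$ by a given time, provided that its restriction to positive levels is primitive.*
3. *The total weight of the paths of a given length between two configurations of a primitive one-counter automaton with arbitrary nonnegative rational weights.*

*Proof.* For part 1, with $n$ observations, the likelihood is a row sum of a product of $n$ nonnegative $r\times r$ matrices of transient probabilities. Compute every entry to relative error $\epsilon/(4n)$. For part 2, shift the levels down by one, take $B_0=A_0$ and $B_1=A_1$, and sum over all final phases with $J=[0,\infty)$. For part 3, divide all weights by a number $Q$ that makes them substochastic, and multiply the result by $Q^N$. ∎

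## A Background Lemmas and Remaining Proofs

We use two published bounds. By [Els85], every eigenvalue of an $r\times r$ matrix $X$ lies within
$$(\|X\|_2+\|Y\|_2)^{1-1/r}\,\|X-Y\|_2^{1/r}\tag{7}$$
of an eigenvalue of $Y$. By [CCHPW19], if two configurations of a one-counter system with $r$ states have counters at most $D$ and are joined by a path, then they are joined by a path of length $O(r^2+rD)$.

### A.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* (1) Since $P_0$ is irreducible, the phase graph has simple cycles of positive and of negative displacement. This gives the bounds on $\gamma_\pm$. Extremal cycles give $\lambda(\theta)\ge\alpha\theta^{\gamma_+}$ and $\lambda(\theta)\ge\alpha\theta^{-\gamma_-}$. The row sums of $A(\theta)$ give the upper bound.

(2) If $\xi$ is a Perron vector and there is an edge from $u$ to $v$, then $\lambda(\theta)\xi_u\ge\alpha\min(\theta,1/\theta)\,\xi_v$. Following paths of length less than $r$ bounds all ratios of entries, as in [SEY13]. Next, $A(\theta)^n\xi=\lambda(\theta)^n\xi$ bounds the entries of $A(\theta)^n$. A path of displacement $j$ contributes its weight times $\theta^j$ to this matrix.

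(3) Sum (1) along the path, and argue symmetrically for the lower bound.

(4) Let $\hat A(y)$ be the matrix obtained by multiplying the weight of each edge $e$ by $y^{\sigma_e}$. By (1), $A(\theta)$ is diagonally similar to $\theta^{\gamma_+}\hat A(\theta^{-1/b})$. A fastest cycle has zero slack, so $\hat A(0)$ has spectral radius at least $\alpha$.

The function $g(x)=\log\lambda(e^x)-\gamma_+x$ is therefore convex and nonincreasing. By (7), $0\le g(x)-g(\infty)\preceq e^{-x/r^2}$ for $x\ge0$. For $x\ge1$ it follows that
$$0\le\gamma_+-d(e^x)=-g'(x)\le g(x-1)-g(x)\preceq e^{-x/r^2}.$$
The other end is symmetric. The drift is analytic, nondecreasing and nonconstant, so it is strictly increasing. ∎

*Proof of Lemma 2.* Storing the sign of the level in the state turns the free walk into a one-counter system. So free configurations at equal or adjacent levels are joined by paths of length $\mathrm{poly}(r)$. In particular, each configuration lies on a loop of some positive length $\ell\le\mathrm{poly}(r)$.

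Apply the shortest path bound to the product with a step counter modulo $\ell$. By aperiodicity, there are loops of length $\mathrm{poly}(r)$ in every residue class. Concatenating them with copies of the first loop gives loops of every length above some $\mathrm{poly}(r)$, all staying within distance $\mathrm{poly}(r)$ of their start.

Above some level $h=\mathrm{poly}(r)$, all these paths are also paths of $P$. Any two configurations at levels at most $h+1$ are joined in $P$ by a path of length $\mathrm{poly}(r)$, by irreducibility and the same bound. To obtain the required path, move above level $h$ if necessary, insert a loop of suitable length, and then move to the target one level at a time. ∎

### A.2 Oscillatory Integrals

Integrating by parts away from stationary points, and integrating directly near them, is a standard strategy in numerical analysis; see [IN05, GHH24] for related methods. We need a version with a bound on bit complexity.

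**Lemma 12.** *Given a nonzero $g\in\mathbb Q(\mathrm i)[x]$ and positive integers $\Lambda,m$ in unary, one can partition $[-1,1]$ in polynomial time into dyadic intervals marked good or bad. The bad intervals have total length at most $2^{-m}$. If a good interval has centre $x_0$ and half-length $h$, then $g$ has no zero in the disc $|x-x_0|\le\Lambda h$.*

*Proof.* Let $D=\deg g$. Let $h_0$ be the largest power of two not exceeding $2^{-m}/(2(D+1)(\Lambda+2))$. Approximate the zeros of $g$ to within $h_0$.

Starting with $[-1,1]$, mark an interval good if its centre is farther than $(\Lambda+1)h$ from every approximate zero. Otherwise bisect it if $h>h_0$, and mark it bad if $h=h_0$. At each scale, each zero prevents at most $\Lambda+2$ intervals from being good. This bounds both the number of intervals and the total length of the bad ones. ∎

**Lemma 13.** *Let $f,g,\varphi$ be holomorphic on a neighbourhood of the disc $|x|\le5$ and bounded by $2^m$ on that disc. Suppose $|g|\ge2^{-m}$ and $\operatorname{Re}\varphi\le m$ on $[-1,1]$. Then*
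$$\int_{-1}^1\frac{f}{g}\,e^{\varphi}\,dx$$
*can be computed to within $2^{-m}$ in time $\mathrm{poly}(m)$, given $\mathrm{poly}(m)$-bit approximations of the three functions at $\mathrm{poly}(m)$ equally spaced points of $[-1,1]$.*

*Proof.* Interpolate each function at $D+1$ equally spaced points. By Hermite's remainder formula, the error on $[-1,1]$ is at most $2^{m-D}$. Errors in the data are amplified by at most $(D+1)D^D$. With $D=\mathrm{poly}(m)$, we may therefore replace $f,g,\varphi$ by polynomials over $\mathbb Q(\mathrm i)$ of polynomial size. This changes the integral negligibly. The bounds on $[-1,1]$ persist with $m+1$ in place of $m$.

Apply Lemma 12 to $g\varphi'$, or to $g$ if $\varphi'=0$. Take $\Lambda=16D'$, where $D'\ge1$ bounds the degree. Choose the bad intervals short enough to be ignored.

On a good interval, substitute $x=x_0+hy$. The integral becomes $\int_{-1}^1a(y)e^{\psi(y)}dy$. Since $(1+4/\Lambda)^{D'}-1<1/2$, the moduli of $g$ and $\psi'$ on $|y|\le4$ lie between $1/2$ and $3/2$ times their values at the centre. In particular, $|a|\le C$ on this disc for a computable $C=2^{\mathrm{poly}(m)}$. Let $n$ be a precision parameter.

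*Case 1: $|\psi'(0)|\le8n$.* Then $|ae^{\psi-\psi(0)}|\le Ce^{48n}$ on $|y|\le4$. The Taylor polynomial of this function of degree $40n$ has error at most $C2^{-10n}$ on $[-1,1]$. Compute this polynomial exactly, integrate it, and multiply by $e^{\psi(0)}$.

*Case 2: $|\psi'(0)|>8n$.* Put $a_0=a$ and $a_{j+1}=-(a_j/\psi')'$. Then
$$\int_{-1}^1ae^\psi\,dy=\sum_{j<n}\Big[\frac{a_j}{\psi'}e^\psi\Big]_{-1}^1+\int_{-1}^1a_ne^\psi\,dy .$$
Since $|\psi'|\ge4n$ on the disc, Cauchy's estimate gives by induction $|a_j|\le C4^{-j}$ on $|y|\le4-j/n$. The last integral is thus at most $2Ce^{m+1}4^{-n}$ in modulus. Each $a_j$ is a rational function of polynomial size, with denominator $g^{j+1}(\psi')^{2j}$. So the boundary terms can be computed in polynomial time.

There are polynomially many intervals, so $n=\mathrm{poly}(m)$ suffices. ∎

### A.3 Proof of Theorem 4

In this proof, $L$ also includes $m$ and the bit lengths of $\rho$ and $\vartheta_\pm$. Write the permitted error as $2^{-m}\beta$. We evaluate (4) on the circle $|z|=\rho$.

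**Bounds on the circle.** The entries of $A(t)^n$ are Laurent polynomials with nonnegative coefficients. For $\vartheta_-\le|t|\le\vartheta_+$, they are bounded in modulus by those of $A(\vartheta_-)^n+A(\vartheta_+)^n$. So the matrix polynomial
$$M(z,t)=t\,(I-zA(t))$$
has inverse $\preceq1$ on this annulus. Since $\sum_jK_jt^{-j}=(I-zA(t))^{-1}$, we have
$$K_j(z)=\frac1{2\pi \mathrm i}\oint_{|t|=\vartheta}t^jM(z,t)^{-1}\,dt\ \preceq\ \vartheta^j\qquad(\vartheta_-\le\vartheta\le\vartheta_+).\tag{8}$$

Splitting a path at its first visit to level $0$ gives $\Gamma(j,0)\le K_j\Gamma(0,0)$ coefficientwise. In part 2 of the theorem, (2) therefore converges absolutely on the circle, and $Z^{-1}\preceq1$ there. Also $|W(1/z)|\le W(1/\rho)$. In both parts, (4) is thus valid on our circle, and its integrand is $\preceq\beta$.

**Making the roots simple.** In the definition of $M$, replace $A_j$ by $(1-\delta)A_j+\delta A_j^*$, where
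$$A^*_{-1}=\operatorname{diag}\big(\tfrac1{2u}\big)_{u=1}^r,\qquad A_0^*=0,\qquad A_1^*=\tfrac12I .$$
For sufficiently small $\delta=2^{-\mathrm{poly}(L)}$, the inverse of $M$ remains $\preceq1$ on the annulus. By (8), $K_j$ changes by $\preceq\delta\vartheta^j$. Hence $Z^{-1}$ remains $\preceq1$ in part 2, and the integrand changes by $\preceq\delta\beta$.

Put $\chi=\det M$. We choose $\delta$ so that the perturbed $A_{\pm1}$ are invertible and $\operatorname{Res}_t(\chi,\partial_t\chi)$ is not the zero polynomial in $z$. The product of the two determinants and the resultant has degree at most $5r^2$ in $\delta$. It is nonzero at $\delta=1$ and $z=1/2$, where $\chi$ is a product of pairwise coprime quadratics with simple roots. So one of any $5r^2+1$ small values of $\delta$ works. From now on we use the perturbed $M$, and the $K_j$ that it defines through (8).

**Residues.** Let
$$\Delta(z)=\chi(z,1)\operatorname{Res}_t(\chi,\partial_t\chi).$$
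This is a nonzero polynomial, since $\chi(0,1)=1$. Where $z\Delta(z)\ne0$, the $2r$ roots $t_a$ of $\chi(z,\cdot)$ are simple and different from $0$ and $1$.

For $|z|=\rho$, each root is either *inner*, with $|t_a|<\vartheta_-$, or *outer*, with $|t_a|>\vartheta_+$. The bound on $M^{-1}$ keeps the roots at distance $2^{-\mathrm{poly}(L)}$ from the annulus, so the two kinds can be told apart numerically. Put $E_a=\operatorname{adj}M(z,t_a)/\partial_t\chi(z,t_a)$. Since $M^{-1}=O(t^{-2})$ at infinity, (8) gives
$$K_j=\sum_{a\text{ inner}}t_a^jE_a\quad(j\ge0),\qquad K_j=-\sum_{a\text{ outer}}t_a^jE_a\quad(j<0).\tag{9}$$

To sum $K_j$ over an interval of indices, split the interval at $0$ and sum the geometric series. This gives $O(r)$ terms $\pm t_a^eE_a/(1-t_a)$, where $e$ is within $1$ of the interval. Here $e\ge0$ for inner roots and $e\le0$ for outer roots. In either case $|t_a^e|\le\vartheta^e$ for all $\vartheta\in[\vartheta_-,\vartheta_+]$.

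Substitute these expressions into (3), and write $Z^{-1}=\operatorname{adj}Z/\det Z$. Then $H_i(z)(u,v)\,W(1/z)/\beta$ is a sum of $O(r^2)$ terms
$$\frac fg\,\exp(\varphi),\qquad\varphi=e\log t_a+e'\log t_b+\log W(1/z)-\log\beta,\tag{10}$$
with integers $e,e'$ of polynomial bit length. Here $g=1$ for $H_1$ and $g=\det Z$ for $H_2$. The factor $f$ is a polynomial of degree $\mathrm{poly}(r)$ in $z$, the entries of the $E_a$, and the numbers $t_a^{\pm1}$ and $1/(1-t_a)$. It can be evaluated by matrix operations. On the circle, $|g|\succeq1$ and $\operatorname{Re}\varphi\le\mathrm{poly}(L)$.

**Analytic pieces.** Parametrize the two halves of the circle by
$$z(x)=\pm\rho\,\frac{1+\mathrm ix}{1-\mathrm ix},\qquad -1\le x\le1,\qquad\frac{dz}{\mathrm iz}=\frac{2\,dx}{1+x^2}.$$
Absorb the last factor into $f$. Apply Lemma 12, with $\Lambda=6$, to the polynomial
$$(1+x^2)(1-\mathrm ix)^{\deg\Delta}\,\Delta(z(x)).$$
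The bad intervals can be ignored, because the integrand of (4) is $\preceq\beta$.

Fix a good interval and consider the disc $|x-x_0|\le5h$. Every zero of the displayed polynomial is at distance at least $h\ge2^{-\mathrm{poly}(L)}$ from this disc. So $z^{\pm1}$ and $1/\Delta(z)$ are $\preceq1$ on it, and the roots $t_a$ extend holomorphically to it.

Cauchy's bound on the roots of a polynomial gives $t_a^{\pm1}\preceq1$ on the disc. Up to sign and a power of the leading coefficient of $\chi$, the number $\Delta(z)$ is the product of all the factors $1-t_a$ and $\partial_t\chi(z,t_a)$. Each of these is $\preceq1$, so each of their reciprocals is $\preceq1$ as well. Implicit differentiation then gives $(\log t_a)'\preceq1$.

Fix branches of the logarithms with bounded imaginary parts at $x_0$. Keep the labels inner and outer that the roots have at $x_0$; they remain correct on the whole real interval. Formulas (9) and (10) now extend $f,g,\varphi$ to holomorphic functions that are $\preceq1$ on the disc.

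**Evaluation.** By implicit differentiation, the $j$th derivatives of $t_a$ and $\log t_a$ at $x_0$, for $j\ge1$, are rational functions of $t_a(x_0)$ of size $\mathrm{poly}(L+j)$. Their denominators can be taken to be powers of $t_a\,\partial_t\chi$ with exponent $O(j)$. They can therefore be approximated from $\mathrm{poly}(L+j)$ bits of $t_a(x_0)$.

The Taylor series of $t_a$ and $\log t_a$ converge geometrically on the good interval. So $f,g,\varphi$ can be evaluated at its rational points to any polynomial number of bits in polynomial time.

After rescaling the interval to $[-1,1]$, Lemma 13 applies to each term (10), with a parameter that is $\mathrm{poly}(L)$. Summing over the polynomially many terms and intervals gives $p_i/\beta$ to within $2^{-m-1}$. Multiplication by a sufficiently accurate floating-point approximation of $\beta$ completes the proof. ∎
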